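\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Area}{Area}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\HHH}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\Gl}{G_{\ell}}
\newcommand{\Rl}{R_{\ell}}
\newcommand{\Gps}{G_{\psi}}
\newcommand{\Nps}{N_{\psi}}

\title{Areas of polygons and non-equivalence of SCL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maruyama, Matsushita and Mimura proved that $\scl_G$ and the stable mixed commutator length $\scl_{G,N}$ are not bi-Lipschitz equivalent when $G$ is a closed orientable surface group of genus at least $2$ and $N=[G,G]$. They obtained the same conclusion for hyperbolic mapping tori. We give a single short proof of both theorems. It compares a polygon in hyperbolic space with a polygon in the first homology of the surface. It needs only Stokes' theorem and the fact that hyperbolic triangles have area at most $\pi$.
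\end{abstract}

\maketitle

\section{Introduction}

\subsection{Non-equivalence of $\mathrm{SCL}$}

Fix a group $G$ with a normal subgroup $N$, and write $[g,h]=ghg^{-1}h^{-1}$. The elements $[g,w]$ with $g\in G$ and $w\in N$ are the \emph{mixed commutators}. They generate a normal subgroup $[G,N]$ of $G$, and $\cl_{G,N}$ denotes the word length on $[G,N]$ with respect to them.

\begin{definition}[stable lengths]
For $x\in[G,N]$, put $\scl_{G,N}(x)=\lim_{m\to\infty}\cl_{G,N}(x^m)/m$. The ordinary stable commutator length is the function $\scl_G=\scl_{G,G}$ on $G'=[G,G]$.
\end{definition}

Mixed commutators are commutators, so $\scl_G\le\scl_{G,N}$ on $[G,N]$. The question is whether this inequality can be reversed up to a constant.

\begin{definition}[equivalence]
The functions $\scl_G$ and $\scl_{G,N}$ are \emph{equivalent} if $\scl_{G,N}\le\kappa\cdot\scl_G$ on $[G,N]$ for some $\kappa>0$.
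\end{definition}

Kawasaki and Kimura \cite{KK} found the first non-equivalent pair, among groups of symplectomorphisms. The first examples with $G$ finitely generated are due to Maruyama, Matsushita and Mimura \cite{MMM}, and our purpose is to give a simpler proof of their theorems. Let $\Sigma_\ell$ be the closed connected oriented surface of genus $\ell\ge2$, and let
\[
\Gl=\pi_1(\Sigma_\ell)=\langle a_1,b_1,\dots,a_\ell,b_\ell\mid[a_1,b_1]\cdots[a_\ell,b_\ell]\rangle .
\]

\begin{theorem}[surface groups, {\cite[Theorem 1.4]{MMM}}]\label{thm:surface}
For every $\ell\ge2$, the functions $\scl_{\Gl}$ and $\scl_{\Gl,\Gl'}$ are \emph{not} equivalent.
\end{theorem}

Let $\Aut_+(\Gl)$ be the group of automorphisms induced by orientation preserving homeomorphisms of $\Sigma_\ell$. For $\psi\in\Aut_+(\Gl)$, the mapping torus has fundamental group $\Gps=\Gl\rtimes_\psi\ZZ$. We write $\Nps$ for $\Gl'$, viewed as a normal subgroup of $\Gps$.

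\begin{theorem}[hyperbolic mapping tori, {\cite[Theorem 1.5]{MMM}}]\label{thm:torus}
If the mapping torus of $\psi\in\Aut_+(\Gl)$ is a hyperbolic $3$-manifold, then $\scl_{\Gps}$ and $\scl_{\Gps,\Nps}$ are \emph{not} equivalent.
\end{theorem}

In both cases we show that $\scl_G$ is bounded on the sequence
\begin{equation}\label{eq:xn}
x_n=[a_1,b_1^n]\cdots[a_\ell,b_\ell^n]\qquad(n\ge1),
\end{equation}
while $\scl_{G,N}(x_n)$ grows at least linearly in $n$.

\subsection{Earlier proofs}\label{subsec:earlier}

A \emph{quasimorphism} is a real function $\mu$ on a group whose \emph{defect} $D(\mu)=\sup_{g,h}|\mu(gh)-\mu(g)-\mu(h)|$ is finite. It is \emph{homogeneous} if it is a homomorphism on each cyclic subgroup. Let $\W(G,N)$ be the space of homogeneous quasimorphisms on $N$ that are invariant under conjugation by $G$, modulo invariant homomorphisms and restrictions of homogeneous quasimorphisms on $G$. The earlier proofs known to us all pass through a non-zero element of this space.

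In \cite{MMM}, such an element is built from the Euler cocycle of a circle action. For Theorem~\ref{thm:surface}, the action comes from a theorem of Eisenbud, Hirsch and Neumann. The quasimorphism is then evaluated by means of a formula involving translation numbers and a commutator identity in $\langle a,b\mid[a,b]^\ell\rangle$. The proof of Theorem~\ref{thm:torus} uses in addition a circle action of $\Gps$, an exact sequence in bounded cohomology, and the equality $\dim\W(\Gl,\Gl')=1$ from \cite{space}.

Kawasaki, Kimura, Maruyama, Matsushita and Mimura have since developed a general theory. In \cite{coarse} and \cite{partII}, they describe the large scale difference between the two lengths for abelian and nilpotent quotients, by lifting invariant quasimorphisms to a free group and decomposing them there. In \cite{partI}, they prove that equivalence holds exactly when $\W(G,N)=0$, using a generalized Bavard duality and functional analysis on chains. These results reach much further than ours. To deduce Theorem~\ref{thm:surface} from them, one also needs $\W(\Gl,\Gl')\ne0$, which is obtained cohomologically in \cite{space}.

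The proof below estimates the number of mixed commutators directly. It uses no circle action, group cohomology or duality theorem, and no result from the papers just mentioned. Theorem~\ref{thm:torus} requires no more work than Theorem~\ref{thm:surface}.

\subsection{Outlined proofs of Theorems~\ref{thm:surface} and~\ref{thm:torus}}

Both $\Gl$ and $\Gps$ act cocompactly on a hyperbolic space. Both also act on $V=\HHH_1(\Sigma_\ell;\RR)$ by affine maps that preserve the intersection form. A relation in the group therefore draws a closed polygon in $V$, and this polygon has a signed area (Section~\ref{sec:prelim}). By comparing it with the corresponding hyperbolic polygon, we show in Section~\ref{sec:area} that a relation made of $k$ commutators encloses area $O(k)$.

In Section~\ref{sec:aux}, we observe that $[a_i,b_i^n]$ draws a parallelogram of area $n$, whereas a mixed commutator only runs along a segment and back. Hence, if $x_n^m$ is a product of $k$ mixed commutators, then $m\ell n=O(m\ell+k)$. This gives the theorems (Section~\ref{sec:proofs}). Section~\ref{sec:remarks} contains complements that the proofs do not use.

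Several ingredients are borrowed. The sequence \eqref{eq:xn} appears in \cite[Example 11.4]{coarse} and in \cite{partII}, and it is a variant of the sequence in \cite{MMM}. The computation showing that it lies in $[G,N]$, which we repeat, is that of \cite[Lemma 4.1]{MMM}. Bounding the integral of a $2$-form by cutting into geodesic triangles is a classical device of Gromov and Thurston (see \cite{Gromov}), and our use of it follows Barge and Ghys \cite{BG}. For actions by translations, Lemma~\ref{lem:area} amounts to a quasi-homomorphism into a Heisenberg group; see \cite{FK} and \cite{BV} for maps of this kind. Our contribution is the direct estimate of mixed commutator length by these areas.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be a finite dimensional real vector space with an alternating bilinear form $\omega$. We regard $\omega$ as a constant $2$-form and fix a $1$-form $\lambda$ with $d\lambda=\omega$. The \emph{signed area} of a piecewise smooth loop $L$ in $V$ is
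\[
\Area(L)=\int_L\lambda .
\]
We treat paths as chains of integration, so that sums denote concatenation and a minus sign denotes reversal. The parallelogram with successive vertices $v$, $v+\alpha$, $v+\alpha+\beta$, $v+\beta$ has area $\omega(\alpha,\beta)$. If $T$ is an affine map with $T^*\omega=\omega$, then $T^*\lambda-\lambda$ is closed, hence exact, and so
\begin{equation}\label{eq:inv}
\Area(TL)=\Area(L).
\end{equation}

A \emph{relation} in a group $G$ is a sequence $s=(s_1,\dots,s_r)$ of arbitrary elements of $G$ with $s_1\cdots s_r=1$. If $G$ acts on $V$ and $v\in V$, then $P_v(s)$ denotes the closed polygon with straight sides and successive vertices
\[
v,\quad s_1v,\quad s_1s_2v,\quad\dots,\quad s_1\cdots s_rv=v .
\]
We say that $s$ \emph{consists of $k$ commutators} if it is a concatenation of $k$ blocks of the form $(g,h,g^{-1},h^{-1})$. When $g$ acts on $V$ as a translation, $\bar g\in V$ denotes the translation vector.

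\section{The area inequality}\label{sec:area}

\begin{lemma}[area inequality]\label{lem:area}
Let $G$ act on the hyperbolic space $\HH^d$ by isometries, properly discontinuously and cocompactly. Let $G$ also act on $V$ by affine maps preserving $\omega$. Then there exist $v\in V$, $C>0$ and $\varphi\colon G\to\RR$ with $\varphi(g^{-1})=-\varphi(g)$ such that every relation $s=(s_1,\dots,s_r)$ satisfies
\begin{equation}\label{eq:area}
\Bigl|\Area(P_v(s))+\sum_{j=1}^r\varphi(s_j)\Bigr|\le Cr .
\end{equation}
In particular, $|\Area(P_v(s))|\le4Ck$ if $s$ consists of $k$ commutators.
\end{lemma}

\begin{proof}
Take a compactly supported smooth function $\theta\ge0$ on $\HH^d$ that is positive somewhere on each orbit. Define $f\colon\HH^d\to V$ as a weighted average of the orbit of $0\in V$:
\[
f(x)=\frac{\sum_{g\in G}\theta(g^{-1}x)\,(g\cdot0)}{\sum_{g\in G}\theta(g^{-1}x)} .
\]
The sums are locally finite, so $f$ is smooth. Affine maps preserve weighted averages, so $f$ is $G$-equivariant. Thus the $2$-form $f^*\omega$ is $G$-invariant, and by cocompactness it is bounded. Since geodesic triangles have area at most $\pi$, there is $C>0$ with $|\int_\Delta f^*\omega|\le C$ for every geodesic triangle $\Delta$ in $\HH^d$.

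Fix $o\in\HH^d$ and put $v=f(o)$. For $g\in G$, let $\gamma_g$ be the geodesic from $o$ to $go$, and let $\sigma_g$ be the straight segment from $v$ to $gv$. Then $L_g=f(\gamma_g)-\sigma_g$ is a loop, and we set
\[
\varphi(g)=\Area(L_g).
\]
We have $g\gamma_{g^{-1}}=-\gamma_g$ and $g\sigma_{g^{-1}}=-\sigma_g$. Hence $gL_{g^{-1}}=-L_g$, and \eqref{eq:inv} gives $\varphi(g^{-1})=-\varphi(g)$.

Given a relation $s$, put $t_0=1$ and $t_j=s_1\cdots s_j$. Let $Q$ be the closed geodesic polygon with vertices $t_0o,\dots,t_ro$. The $j$-th sides of $Q$ and $P_v(s)$ are $t_{j-1}\gamma_{s_j}$ and $t_{j-1}\sigma_{s_j}$, so $f(Q)-P_v(s)=\sum_jt_{j-1}L_{s_j}$. By \eqref{eq:inv},
\[
\Area(P_v(s))+\sum_{j=1}^r\varphi(s_j)=\Area(f(Q))=\int_Qf^*\lambda .
\]
The polygon $Q$ bounds the sum of the $r$ oriented, possibly degenerate, geodesic triangles $(o,t_{j-1}o,t_jo)$. By Stokes' theorem, the last integral has absolute value at most $Cr$. This proves \eqref{eq:area}. The final assertion follows because the values of $\varphi$ cancel in each block $(g,h,g^{-1},h^{-1})$.
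\end{proof}

\section{The auxiliary lemma}\label{sec:aux}

\begin{lemma}[counting mixed commutators]\label{lem:count}
In the setting of Lemma~\textup{\ref{lem:area}}, let $N$ be a normal subgroup of $G$ that acts trivially on $V$. Suppose that $a_1,b_1,\dots,a_\ell,b_\ell\in G$ satisfy the following conditions:
\begin{enumerate}[$(i)$]
\item $[a_i,b_i]\in N$ for all $i$;
\item $[a_1,b_1]\cdots[a_\ell,b_\ell]=1$;
\item $a_i$ and $b_i$ act on $V$ as translations, and $\omega(\bar a_i,\bar b_i)=1$, for all $i$.
\end{enumerate}
Then the elements $x_n$ defined by \eqref{eq:xn} lie in $[G,N]$, and
\[
\scl_G(x_n)\le\ell,\qquad\scl_{G,N}(x_n)\ge\frac{\ell n}{4C}-\ell .
\]
Consequently, $\scl_G$ and $\scl_{G,N}$ are not equivalent.
\end{lemma}

\begin{proof}
The image of $N$ in $G/[G,N]$ is central. Since
\[
[a,b^n]=[a,b]\cdot b[a,b]b^{-1}\cdots b^{n-1}[a,b]b^{1-n},
\]
conditions (i) and (ii) give $x_n\equiv([a_1,b_1]\cdots[a_\ell,b_\ell])^n=1$ modulo $[G,N]$. Thus $x_n\in[G,N]$. As $x_n$ is a product of $\ell$ commutators, $\scl_G(x_n)\le\ell$.

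Let $m\ge1$ and $k=\cl_{G,N}(x_n^m)$. Write $x_n^m=[g_1,w_1]\cdots[g_k,w_k]$ with $g_j\in G$ and $w_j\in N$. Then
\begin{equation}\label{eq:relation}
\bigl([a_1,b_1^n]\cdots[a_\ell,b_\ell^n]\bigr)^m\,[w_k,g_k]\cdots[w_1,g_1]=1
\end{equation}
is a relation $s$ consisting of $m\ell+k$ commutators. Each of them lies in $N$, and so acts trivially on $V$. Therefore $P_v(s)$ is a concatenation of loops based at $v$, one for each commutator.
\begin{itemize}
\item The loop of $[a_i,b_i^n]$ is the parallelogram $v,\ v+\bar a_i,\ v+\bar a_i+n\bar b_i,\ v+n\bar b_i,\ v$. Its area is $n$ by (iii).
\item The loop of $[w_j,g_j]$ is $v,\ v,\ g_jv,\ g_jv,\ v$. Its area is $0$.
\end{itemize}
Hence Lemma~\ref{lem:area} gives
\[
m\ell n=\Area(P_v(s))\le4C(m\ell+k).
\]
Divide by $4Cm$ and let $m\to\infty$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:surface} and~\ref{thm:torus}}\label{sec:proofs}

For both proofs, let $V=\HHH_1(\Sigma_\ell;\RR)$, and let $\bar g\in V$ be the homology class of $g\in\Gl$. Let $\omega$ be the intersection form, with its sign chosen so that $\omega(\bar a_i,\bar b_i)=1$.

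\begin{proof}[Proof of Theorem~\textup{\ref{thm:surface}}]
A hyperbolic metric on $\Sigma_\ell$ gives a cocompact action of $\Gl$ on $\HH^2$ by deck transformations. Let $g\in\Gl$ act on $V$ as the translation by $\bar g$. Then $\Gl'$ acts trivially, and the standard generators satisfy (i)--(iii). Apply Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:torus}}]
By hypothesis, $\Gps$ acts cocompactly on $\HH^3$ by deck transformations. Let $c$ be the generator of the factor $\ZZ$, so that $cgc^{-1}=\psi(g)$ for $g\in\Gl$. Let $\Gl$ act on $V$ as before, and let $c$ act by the linear map $\psi_*$, which preserves $\omega$. Conjugation by $\psi_*$ takes the translation by $\bar g$ to the translation by $\psi_*\bar g=\overline{\psi(g)}$, so this defines an action of $\Gps$. Again $\Nps$ acts trivially, and the standard generators of $\Gl$ satisfy (i)--(iii). Apply Lemma~\ref{lem:count}.
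\end{proof}

The remaining non-equivalence theorem of \cite{MMM} follows in the same way.

\begin{theorem}[one-relator groups with torsion, {\cite[Theorem 5.1]{MMM}}]
Let $\Rl=\langle a,b\mid[a,b]^\ell\rangle$ with $\ell\ge2$. Then $\scl_{\Rl}$ and $\scl_{\Rl,\Rl'}$ are \emph{not} equivalent.
\end{theorem}

\begin{proof}
The group $\Rl$ is the orbifold fundamental group of a torus with one cone point of order $\ell$, so it is a cocompact Fuchsian group. Let $a$ and $b$ act on $\RR^2$, with its standard area form, as the translations by $(1,0)$ and $(0,1)$. Apply Lemma~\ref{lem:count} with $a_i=a$ and $b_i=b$ for all $i$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{A non-extendable invariant quasimorphism}

Another aim of \cite{MMM} was to exhibit a non-zero element of $\W(G,N)$ for the pairs above. We do not revisit its general construction from circle actions, but the function $\varphi$ also provides such an element. For $w\in N$, the segment $\sigma_w$ is constant, so $\varphi(w)$ is just the area enclosed by $f(\gamma_w)$.

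\begin{proposition}\label{prop:qm}
In the setting of Lemma~\textup{\ref{lem:count}}, the formula $\mu(w)=\lim_{m\to\infty}\varphi(w^m)/m$ defines a $G$-invariant homogeneous quasimorphism on $N$ that is non-zero in $\W(G,N)$. If $g_j,h_j\in G$ act on $V$ as translations and $[g_j,h_j]\in N$ for $j=1,\dots,k$, then
\begin{equation}\label{eq:formula}
\Bigl|\mu([g_1,h_1]\cdots[g_k,h_k])-\sum_{j=1}^k\omega(\bar g_j,\bar h_j)\Bigr|\le4(k+1)C .
\end{equation}
\end{proposition}

\begin{proof}
For $w,w'\in N$ and $g\in G$, the relations $(w,w',(ww')^{-1})$ and $(g,w,g^{-1},gw^{-1}g^{-1})$ draw polygons of area $0$. By \eqref{eq:area}, $\varphi|_N$ is a quasimorphism of defect at most $3C$, and $|\varphi(gwg^{-1})-\varphi(w)|\le4C$. The homogenization of a quasimorphism exists, is a homogeneous quasimorphism, and differs from the original by at most its defect \cite[Lemma 2.21]{Cal}. Thus $\mu$ is well defined and $|\mu-\varphi|\le3C$ on $N$. Applying the conjugation estimate to the powers of $w$ shows that $\mu$ is $G$-invariant.

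Now let $w=[g_1,h_1]\cdots[g_k,h_k]$. The relation formed by these $k$ blocks followed by $w^{-1}$ has length $4k+1$ and draws $k$ parallelograms. So $|\varphi(w)-\sum_j\omega(\bar g_j,\bar h_j)|\le(4k+1)C$, which gives \eqref{eq:formula}.

In particular, $\mu(x_n)\to\infty$. An invariant homomorphism vanishes on $x_n\in[G,N]$, and a homogeneous quasimorphism on $G$ is bounded on products of $\ell$ commutators. Hence $\mu$ is non-zero in $\W(G,N)$.
\end{proof}

\subsection{Arbitrary monodromy}

A standard averaging argument removes the hyperbolicity assumption from Theorem~\ref{thm:torus}.

\begin{proposition}
For every $\psi\in\Aut_+(\Gl)$, the functions $\scl_{\Gps}$ and $\scl_{\Gps,\Nps}$ are not equivalent.
\end{proposition}

\begin{proof}
Take $\mu$ from Proposition~\ref{prop:qm} for the pair $(\Gl,\Gl')$. Since $\psi_*$ preserves $\omega$, every $\mu\circ\psi^p$ satisfies \eqref{eq:formula}. Hence the sequence $(\mu(\psi^p(w)))_{p\ge0}$ is bounded for each $w\in\Gl'$. Let $\nu(w)$ be its image under a fixed Banach limit. Then $\nu$ is homogeneous, has defect at most $D(\mu)$, and satisfies \eqref{eq:formula}. It is invariant under $\Gl$ and under $\psi$, hence under $\Gps$.

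It follows that $|\nu([g,w])|\le D(\mu)$ for $g\in\Gps$ and $w\in\Nps$. Thus $|\nu|\le2D(\mu)\cl_{\Gps,\Nps}$ on $[\Gps,\Nps]$, and homogeneity gives $|\nu|\le2D(\mu)\scl_{\Gps,\Nps}$. Finally, $\nu(x_n)\to\infty$ by \eqref{eq:formula}, while $\scl_{\Gps}(x_n)\le\ell$.
\end{proof}

\subsection{An explicit growth rate}

For surface groups, one gets an explicit constant by quoting Kneser's inequality \cite{Kneser} (see also \cite[Theorem 1]{Rya}) in place of Lemma~\ref{lem:area}. It says that if there is a map $S\to\Sigma$ of degree $e\ne0$ between closed connected oriented surfaces, then $\chi(S)\le|e|\,\chi(\Sigma)$.

The relation \eqref{eq:relation} in $\Gl$ defines a map $F\colon\Sigma_{m\ell+k}\to\Sigma_\ell$. Let $\xi,\eta\colon\Gl\to\ZZ$ be the exponent sums of $a_1$ and $b_1$, so that $\xi\smile\eta$ generates $\HHH^2(\Sigma_\ell;\ZZ)$. Up to sign, the value of $F^*(\xi\smile\eta)$ on the fundamental class is the sum of $\xi(g)\eta(h)-\xi(h)\eta(g)$ over the commutators $[g,h]$ in \eqref{eq:relation}. Hence $|\deg F|=mn$, and Kneser's inequality reads $m\ell+k-1\ge mn(\ell-1)$. Letting $m\to\infty$, we obtain
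\[
\scl_{\Gl,\Gl'}(x_n)\ge n(\ell-1)-\ell .
\]

\end{document}
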